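\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sub-Gaussian heat kernels oscillate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Riemannian manifold of dimension $n$ the quantity $t^{n/2}p_t(x,x)$ converges as $t\to0$. Heat kernels on fractals are expected to oscillate instead, and this has been verified for several self-similar families. We prove that aperiodic oscillation occurs at almost every point for every diffusion with two-sided sub-Gaussian estimates and walk dimension greater than two. No self-similarity or symmetry is assumed.

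\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,d)$ be a complete metric space with a doubling measure $\mu$, and write $V(x,r)=\mu(B(x,r))$. Let $\op$ be the non-negative generator of a strongly local regular Dirichlet form on $L^2(\mu)$, and let $p_t(x,y)$ be the kernel of $P_t=e^{-t\op}$. On many fractals this kernel obeys the sub-Gaussian estimates
\begin{equation}\label{eqn:full}
\frac{c_1}{V(x,t^{1/\beta})}\,e^{-c_2(d(x,y)^\beta/t)^{1/(\beta-1)}}
\leq p_t(x,y)\leq
\frac{c_3}{V(x,t^{1/\beta})}\,e^{-c_4(d(x,y)^\beta/t)^{1/(\beta-1)}}
\end{equation}
with a walk dimension $\beta>2$. If $\mu$ is Ahlfors regular of dimension $D$, and $d_s=2D/\beta$ is the spectral dimension, then $t^{d_s/2}p_t(x,x)$ stays between two positive constants for small $t$. The {\em oscillation problem} is to decide whether
\begin{equation}\label{eqn:limit}
\lim_{t\to0}t^{d_s/2}p_t(x,x)
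\end{equation}
can exist and, if it cannot, whether a periodic function of $\log t$ can take the place of the limit. It goes back to Barlow and Perkins~\cite{BP}, who raised the first question for the Sierpinski gasket. The general expectation, recorded in~\cite{Kaj1}, is that heat kernels on fractals oscillate. We show that the estimates~\eqref{eqn:full} with $\beta>2$ are by themselves enough to give both questions a negative answer at almost every point. The restriction on $\beta$ is necessary. A closed Riemannian manifold of dimension $n$ satisfies~\eqref{eqn:full} with $\beta=2$, and by a theorem of Minakshisundaram and Pleijel~\cite{MP} the limit~\eqref{eqn:limit} exists uniformly in $x$ and equals $(4\pi)^{-n/2}$.

The earlier results known to us concern spaces with special structure. For random walks on self-similar graphs, Grabner and Woess~\cite{GW} and Kr\"on and Teufl~\cite{KT} found oscillations at a distinguished vertex by means of a functional equation for the Green function. On some random fractals the volume has unbounded fluctuations and the heat kernel inherits them, see for example~\cite{Cro}. The results closest to ours are due to Kajino. We quote two representative cases.

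\begin{theorem}[\cite{Kaj1}]\label{thm:Kaj1}
For Brownian motion on the standard Sierpinski gasket in $\mathbb{R}^N$, $N\geq2$, there is no point $x$ at which the limit~\eqref{eqn:limit} exists.
\end{theorem}

\begin{theorem}[\cite{Kaj2}]\label{thm:Kaj2}
For Brownian motion on a generalized Sierpinski carpet and almost every $x$, the function $t\mapsto p_t(x,x)$ is not regularly varying at $0$, and there is no periodic function $G$ for which $t^{d_s/2}p_t(x,x)-G(\log t)\to0$ as $t\to0$.
\end{theorem}

The same papers treat generic points of post-critically finite (p.c.f.)\ self-similar sets that have enough symmetry or a suitable topological property. The method is to locate special points where the heat kernel can be analyzed, and to use the contractions of the fractal to carry this information to a generic point. It therefore needs exact self-similarity of both the space and the operator. Even then the special points must be found: the aperiodicity result of~\cite{Kaj2} covers most of the usual nested fractals but leaves the standard gaskets undecided.

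Our main result has none of these restrictions. Call $E\subset X$ {\em porous} if there is $c>0$ such that every ball of sufficiently small radius $r$ contains a ball of radius $cr$ disjoint from $E$, and {\em $\sigma$-porous} if it is a countable union of porous sets. A $\sigma$-porous set is meagre, and it is null for every doubling measure by the Lebesgue density theorem~\cite[Chapter~1]{Hei}.

\begin{theorem}\label{thm:main}
Suppose that $X$ is geodesic, has more than one point, and satisfies~\eqref{eqn:full} with $\beta>2$.
\begin{enumerate}[\upshape(a)]
\item There are $\eps_0,t_0>0$ such that for every $z\in X$ and every $t\leq t_0$ the ball $B(z,t^{1/\beta})$ contains points $x,y$ with $p_t(x,x)\geq e^{\eps_0}p_t(y,y)$.
\item For any sequences $t_j\to0$ and $\gamma_j>0$, the set of $x$ at which $\gamma_jp_{t_j}(x,x)$ has a finite non-zero limit is $\mu$-null.
\item There is a $\sigma$-porous set $E$ such that for $x\notin E$ no asymptotic formula
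\begin{equation}\label{eqn:asymp}
p_t(x,x)\sim H(t)\,G(\log t)\qquad(t\to0)
\end{equation}
holds with $H$ regularly varying and $G$ positive and periodic.
\end{enumerate}
The same conclusions hold on every connected p.c.f.\ self-similar set with a regular harmonic structure, equipped with its resistance metric and its Ahlfors regular self-similar measure, provided $d_s>1$.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:geodesic} and~\ref{thm:pcf} below.
\end{proof}

In (c) the functions $H$ and $G$, and the period, may depend on $x$. In particular the aperiodicity question for the standard gaskets is settled. We will see in addition that the oscillation has positive entropy (Theorem~\ref{thm:entropy}) and that there is no pointwise Weyl law outside $E$ (Corollary~\ref{cor:Weyl}). Part (a) holds everywhere, but (b) and (c) allow an exceptional set, and we do not decide whether the limit~\eqref{eqn:limit} fails at {\em every} point of a Sierpinski carpet.

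The proof rests on the idea by which Coulhon and Rogers~\cite[Theorem~4.1]{CR}, extending Ben-Bassat, Strichartz and Teplyaev~\cite{BST}, showed that Sobolev spaces on fractals fail to be algebras. A second difference of $u^2$ contains the squares of the first differences of $u$. If $u$ has non-zero flux at a junction point, then at scale $\delta$ these squares have size $\delta^2$, whereas the second differences of a smooth function have size $\delta^\beta$. So $u^2$ cannot be smooth. We apply this to the map $u(x)=p_{t/2}(x,\cdot)$ with values in $L^2(\mu)$, the heat kernel embedding of B\'erard, Besson and Gallot~\cite{BBG}. Its square $\|u(x)\|^2$ is $p_t(x,x)$. The diagonal of the heat kernel is thus too rough to be nearly constant on any ball of radius $t^{1/\beta}$.

Three other arguments are related to ours. Lee and Peres~\cite{LP} used equivariant maps into Hilbert space to show that random walks on transitive graphs are not subdiffusive. Summing differences along a chain is a step in the proof by Kajino and Murugan~\cite{KM} that energy measures are singular. Our treatment of flux through the boundary of a set follows the heat semigroup approach to isoperimetry of Ledoux~\cite{Led}.

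Section~\ref{sec:setting} lists our assumptions and derives some elementary heat kernel bounds. Section~\ref{sec:local} contains the squaring argument and proves oscillation in the space variable. In Section~\ref{sec:failure} this is converted into oscillation in time. In Section~\ref{sec:examples} we verify the assumptions for the two classes of spaces in Theorem~\ref{thm:main}.

\section{A class of diffusions and estimates for the heat kernel}\label{sec:setting}

From now on $(X,d)$ is complete, connected and has more than one point, but need not be geodesic. The measure $\mu$ is doubling, and balls have finite positive measure. The notation $A\lesssim B$ means $A\leq CB$ with $C$ depending only on the constants in the assumptions of this section, and $A\asymp B$ means $A\lesssim B\lesssim A$. Norms and inner products are those of $L^2(\mu)$.

Doubling and connectedness give $\alpha,\alpha'>0$ such that
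\begin{gather}
V(x,r)\lesssim\bigl(1+d(x,y)/r\bigr)^{\alpha}V(y,r),\qquad V(x,Ar)\lesssim A^\alpha V(x,r)\quad\text{for }A\geq1,\label{eqn:doubling}\\
V(x,Ar)\gtrsim A^{\alpha'}V(x,r)\quad\text{for }A\geq1\text{ and }Ar<\tfrac12\diam X.\label{eqn:reverse}
\end{gather}
We assume there are $\beta>1$, $c>0$ and $\delta_0\in(0,1]$ such that for all $t>0$
\begin{align}
p_t(x,y)&\lesssim V(x,t^{1/\beta})^{-1}\exp\Bigl(-c\bigl(d(x,y)^\beta/t\bigr)^{1/(\beta-1)}\Bigr)&&\text{for all }x,y,\label{eqn:upper}\\
p_t(x,y)&\gtrsim V(x,t^{1/\beta})^{-1}&&\text{if }d(x,y)\leq\delta_0t^{1/\beta}.\label{eqn:lower}
\end{align}
We use the following standard consequences of these bounds, for which see~\cite{BGK,GT}. The heat kernel has a continuous version, which is symmetric and satisfies the semigroup identity at all points. It is conservative, meaning that $\int p_t(x,y)\,d\mu(y)=1$. Finally, there is $\theta>0$ such that
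\begin{equation}\label{eqn:holder}
|p_t(x,w)-p_t(y,w)|\lesssim\Bigl(\frac{d(x,y)}{t^{1/\beta}}\Bigr)^{\theta}\frac{1}{V(x,t^{1/\beta})}\quad\text{if }d(x,y)\leq t^{1/\beta}\text{ and }w\in X.
\end{equation}

So far nothing excludes Euclidean space, and $\beta$ can be made as large as we like by replacing $d$ with a power of $d$. The assumption that makes the diffusion anomalous is that there are $r_1>0$ and an exponent
\begin{equation}\label{eqn:kappa}
0<\kappa<\beta/2
\end{equation}
for which at least one of the following two conditions holds.
\begin{enumerate}[(A)]
\item {\em Short chains.} For all $z\in X$, $r\leq r_1$ and $\delta\in(0,1]$ there are points $z=x_0,x_1,\dotsc,x_N$ in $B(z,r)$ with
\[
d(x_{i-1},x_i)\leq\delta r,\qquad d(x_0,x_N)\geq r/2,\qquad N\lesssim\delta^{-\kappa}.
\]
\item {\em Thin boundaries.} For all $z\in X$ and $r\leq r_1$ there is a Borel set $U\subset B(z,r)$ with $\mu(U)\gtrsim V(z,r)$ and
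\[
\mu\bigl\{x\in U:\dist(x,X\setminus U)\leq\delta r\bigr\}\lesssim\delta^{\beta-\kappa}V(z,r)\quad\text{for all }\delta>0.
\]
\end{enumerate}
These assumptions are in force until the end of Section~\ref{sec:failure}. In both of our applications $\kappa=1$.

Put
\[
q_t(x)=p_t(x,x),\qquad u_t(x)=p_{t/2}(x,\cdot)\in L^2(\mu).
\]
The semigroup identity says that $\langle u_t(x),u_t(y)\rangle=p_t(x,y)$. Hence $\|u_t(x)\|^2=q_t(x)$ and
\begin{equation}\label{eqn:distance}
\|u_t(x)-u_t(y)\|^2=q_t(x)+q_t(y)-2p_t(x,y).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $t=r^\beta$. Then $q_t(x)\asymp V(x,r)^{-1}$, and there are constants $C_1$ and $C(k)$ such that
\begin{gather}
|\log q_t(x)-\log q_t(y)|\leq C_1\bigl(d(x,y)/r\bigr)^\theta\quad\text{if }d(x,y)\leq r,\label{eqn:logholder}\\
0\leq q_t(x)-q_{t+s}(x)\lesssim\frac st\,q_t(x)\quad\text{for }s>0,\label{eqn:time}\\
\int_X\bigl(1+d(x,y)/r\bigr)^k\,p_t(x,y)\,d\mu(y)\leq C(k)\quad\text{for }k>0.\label{eqn:moments}
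\end{gather}
\end{lemma}
\begin{proof}
The first claim is the case $x=y$ of~\eqref{eqn:upper} and~\eqref{eqn:lower}. Applying~\eqref{eqn:holder} with $w=x$ and with $w=y$ bounds $|q_t(x)-q_t(y)|$ by a multiple of $(d(x,y)/r)^\theta/V(x,r)$. Both $q_t(x)$ and $q_t(y)$ are comparable to $1/V(x,r)$, so~\eqref{eqn:logholder} follows.

For $0<\tau<t$ we have $q_t(x)=\langle P_{t-\tau}u_\tau(x),u_\tau(x)\rangle$. By the spectral theorem, $t\mapsto q_t(x)$ is therefore smooth, non-increasing and convex. Consequently
\[
0\leq\frac{q_t(x)-q_{t+s}(x)}{s}\leq\frac{q_{t/2}(x)-q_t(x)}{t/2}\lesssim\frac{q_t(x)}{t}.
\]
For~\eqref{eqn:moments}, split $X$ into the shells $jr\leq d(x,y)<(j+1)r$. By~\eqref{eqn:doubling} and~\eqref{eqn:upper} the integral is at most a multiple of $\sum_{j\geq0}(2+j)^{k+\alpha}e^{-cj}$.
\end{proof}

The map $u_t$ also separates points whose distance is comparable to $t^{1/\beta}$.

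\begin{lemma}\label{lem:separation}
If $t=r^\beta$ and $r/4\leq d(x,y)\leq r$, then $\|u_t(x)-u_t(y)\|^2\gtrsim V(x,r)^{-1}$.
\end{lemma}
\begin{proof}
Let $\psi(\tau)=\|u_\tau(x)-u_\tau(y)\|^2$. By~\eqref{eqn:upper} and~\eqref{eqn:lower} we can fix an integer $n\geq2$, independent of $x,y,t$, such that $p_\tau(x,y)\leq q_\tau(x)/4$ whenever $\tau\leq2t/n$. For such $\tau$, \eqref{eqn:distance} gives
\[
\tfrac12q_\tau(x)\leq\psi(\tau)\leq q_\tau(x)+q_\tau(y).
\]
Thus $\psi(t/n)$ and $\psi(2t/n)$ are both comparable to $V(x,r)^{-1}$.

We have $\psi(a+b)=\langle u_{2a}(x)-u_{2a}(y),u_{2b}(x)-u_{2b}(y)\rangle$, so $\psi(a+b)^2\leq\psi(2a)\psi(2b)$. It follows that the ratios $\psi((j+1)t/n)/\psi(jt/n)$ are non-decreasing in $j\geq1$, and
\[
\psi(t)\geq\psi(t/n)\Bigl(\frac{\psi(2t/n)}{\psi(t/n)}\Bigr)^{n-1}\gtrsim\frac1{V(x,r)}.\qedhere
\]
\end{proof}

\section{Local behavior of the diagonal}\label{sec:local}

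Throughout this section $z\in X$, $r>0$, $\delta\in(0,1]$, and
\[
t=r^\beta,\qquad s=(\delta r)^\beta=\delta^\beta t,\qquad V=V(z,r).
\]
We compare two ways of measuring variation at the scale $\delta r$. The first is the second difference $P_sq_t-q_t$ of the diagonal. The other is the mean square of the first differences of $u_t$,
\[
e(x)=\int_X\|u_t(y)-u_t(x)\|^2\,p_s(x,y)\,d\mu(y).
\]
Both are finite by~\eqref{eqn:doubling} and Lemma~\ref{lem:basic}. A function of size $1/V$ that is smooth at scale $r$ would have second differences of size $\delta^\beta/V$. Those of $q_t$ are much larger.

\begin{theorem}\label{thm:rough}
There are $r_0,\delta_1>0$ such that for all $z\in X$, $r\leq r_0$ and $\delta\leq\delta_1$
\[
\sup_{x\in B(z,r/2)}\bigl(P_sq_t(x)-q_t(x)\bigr)\gtrsim\frac{\delta^{2\kappa}}{V}.
\]
\end{theorem}

If $0<a<1$ and $f\in(I+\op)^{-a}L^\infty$, then $\|P_sf-f\|_\infty=O(s^a)$. So the theorem shows that $q_t\notin(I+\op)^{-a}L^\infty$ when $a\beta>2\kappa$. For $\kappa=1$ and $\beta=D+1$ this is the condition on the indices in the case $p=\infty$ of~\cite[Theorem~4.1]{CR}. What matters for us is that the estimate is uniform in the location and the scale, because this gives the following result.

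\begin{theorem}\label{thm:space}
There is $\eps_0>0$ such that for all $z\in X$ and $r\leq r_0$ there are $y_0,y_1\in B(z,r)$ with
\[
\log q_{t}(y_1)-\log q_{t}(y_0)\geq\eps_0,\qquad t=r^\beta.
\]
\end{theorem}

Both theorems follow from an upper and a lower bound for $e$. The upper bound comes from expanding a square.

\begin{proposition}\label{prop:square}
There is $C$ such that $e(x)\leq P_sq_t(x)-q_t(x)+C\delta^\beta/V$ for all $x\in B(z,r)$.
\end{proposition}
\begin{proof}
Integrate~\eqref{eqn:distance} against the probability measure $p_s(x,y)\,d\mu(y)$. Since $\int p_t(x,y)p_s(x,y)\,d\mu(y)=q_{t+s}(x)$, we obtain
\[
e(x)=\bigl(P_sq_t(x)-q_t(x)\bigr)+2\bigl(q_t(x)-q_{t+s}(x)\bigr).
\]
The last term is at most a multiple of $\delta^\beta q_t(x)\asymp\delta^\beta/V$, by~\eqref{eqn:time}.
\end{proof}

The lower bound is the only place where conditions (A) and (B) are used.

\begin{proposition}\label{prop:first}
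There is $r_0>0$ such that for all $z\in X$, $r\leq r_0$ and $\delta\in(0,1]$
\[
M:=\sup_{x\in B(z,r/2)}e(x)\gtrsim\frac{\delta^{2\kappa}}{V}.
\]
\end{proposition}
\begin{proof}
Suppose first that (A) holds, and take $r_0=r_1$. Apply (A) with $r/2$ in place of $r$ and $\delta_0\delta$ in place of $\delta$. This gives a chain $z=x_0,\dotsc,x_N$ in $B(z,r/2)$ with steps of length at most $\delta_0\delta r/2$, with $d(x_0,x_N)\geq r/4$, and with $N\lesssim\delta^{-\kappa}$.

Let $B_i=B(x_i,\delta_0\delta r/2)$. Each $w\in B_i$ is within $\delta_0s^{1/\beta}$ of both $x_{i-1}$ and $x_i$. By~\eqref{eqn:lower} and doubling, $p_s(x_{i-1},w)$ and $p_s(x_i,w)$ are then at least a multiple of $1/\mu(B_i)$. Hence
\begin{align*}
\|u_t(x_i)-u_t(x_{i-1})\|^2
&\leq\frac{2}{\mu(B_i)}\int_{B_i}\Bigl(\|u_t(w)-u_t(x_i)\|^2+\|u_t(w)-u_t(x_{i-1})\|^2\Bigr)\,d\mu(w)\\
&\lesssim e(x_i)+e(x_{i-1})\leq2M.
\end{align*}
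Lemma~\ref{lem:separation} and the triangle inequality now give
\[
V^{-1}\lesssim\|u_t(x_N)-u_t(x_0)\|^2\lesssim N^2M\lesssim\delta^{-2\kappa}M.
\]

Suppose next that (B) holds, and apply it to the ball $B(z,\delta_0r/2)$. We obtain $U\subset B(z,r/2)$ with $\diam U\leq\delta_0r$, $\mu(U)\asymp V$ and
\begin{equation}\label{eqn:thin}
\mu\bigl\{x\in U:\dist(x,X\setminus U)\leq\eta r\bigr\}\lesssim\eta^{\beta-\kappa}V\quad\text{for all }\eta>0.
\end{equation}
We will estimate from both sides the flux of $f=P_t\one_U$ out of $U$. This flux plays the part of the non-zero normal derivative in~\cite{CR}.

The function $\varphi(\tau)=\langle P_\tau\one_U,\one_U\rangle$ is convex and non-increasing. By~\eqref{eqn:lower} and~\eqref{eqn:upper},
\[
\varphi(t)\gtrsim\frac{\mu(U)^2}{V},\qquad\varphi(At)\lesssim\frac{\mu(U)^2}{V(z,A^{1/\beta}r)}\quad\text{for }A\geq1,
\]
with constants independent of $A$. Using~\eqref{eqn:reverse}, fix $A\geq2$ and then $r_0\leq r_1$ with $A^{1/\beta}r_0<\frac12\diam X$, so that $\varphi(At)\leq\varphi(t)/2$ whenever $r\leq r_0$. Since $t+s\leq At$, convexity gives
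\begin{equation}\label{eqn:fluxlower}
\varphi(t)-\varphi(t+s)\geq\frac{s}{(A-1)t}\bigl(\varphi(t)-\varphi(At)\bigr)\gtrsim\delta^\beta V.
\end{equation}

On the other hand, conservativeness gives
\[
\varphi(t)-\varphi(t+s)=\int_U(f-P_sf)\,d\mu
=\int_U\int_{X\setminus U}\bigl(f(x)-f(y)\bigr)p_s(x,y)\,d\mu(y)\,d\mu(x),
\]
because the integral over $U\times U$ vanishes by symmetry. From $f(x)=\langle u_t(x),P_{t/2}\one_U\rangle$ we get $|f(x)-f(y)|\leq V^{1/2}\|u_t(x)-u_t(y)\|$. The Cauchy--Schwarz inequality in $y$ therefore yields
\begin{equation}\label{eqn:fluxupper}
\varphi(t)-\varphi(t+s)\leq(VM)^{1/2}\int_U\bigl(P_s\one_{X\setminus U}\bigr)^{1/2}\,d\mu.
\end{equation}
Divide $U$ into the sets where $j\delta r\leq\dist(x,X\setminus U)<(j+1)\delta r$, for $j\geq0$. On the $j$th set, \eqref{eqn:moments} at time $s$ shows that $P_s\one_{X\setminus U}\lesssim(1+j)^{-2\beta-4}$. By~\eqref{eqn:thin}, the integral in~\eqref{eqn:fluxupper} is at most a multiple of
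\[
\sum_{j\geq0}(1+j)^{-\beta-2}\bigl((1+j)\delta\bigr)^{\beta-\kappa}V\lesssim\delta^{\beta-\kappa}V.
\]
Comparing with~\eqref{eqn:fluxlower} we find $(VM)^{1/2}\gtrsim\delta^\kappa$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
By Propositions~\ref{prop:square} and~\ref{prop:first} the supremum is at least $(c\delta^{2\kappa}-C\delta^\beta)/V$ for some constants $c,C>0$. As $2\kappa<\beta$, the first term dominates once $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $\omega=\sup_{B(z,r)}q_t-\inf_{B(z,r)}q_t$. If $x\in B(z,r/2)$, then $B(x,r/2)\subset B(z,r)$, so
\[
P_sq_t(x)-q_t(x)\leq\omega+\int_{d(x,y)\geq r/2}q_t(y)\,p_s(x,y)\,d\mu(y).
\]
Put $k=\max\{\alpha,\beta\}$. On the domain of integration,~\eqref{eqn:doubling} gives
\[
q_t(y)\lesssim\frac1V\Bigl(\frac{d(x,y)}{r}\Bigr)^k=\frac{\delta^k}{V}\Bigl(\frac{d(x,y)}{s^{1/\beta}}\Bigr)^k.
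\]
By~\eqref{eqn:moments} the integral is at most a multiple of $\delta^\beta/V$. Theorem~\ref{thm:rough} now shows that $\omega V\geq c\delta^{2\kappa}-C\delta^\beta$ for all $\delta\leq\delta_1$. Fixing one sufficiently small $\delta$, we obtain $\omega\gtrsim1/V$. Since $q_t\lesssim1/V$ on $B(z,r)$, there is $c'>0$, independent of $z$ and $r$, such that
\[
\sup_{B(z,r)}q_t\geq(1+c')\inf_{B(z,r)}q_t.
\]
Any positive $\eps_0<\log(1+c')$ has the stated property.
\end{proof}

\section{Failure of pointwise asymptotics}\label{sec:failure}

By Theorem~\ref{thm:space} and the H\"older estimate~\eqref{eqn:logholder}, a set on which $q_t$ is nearly constant has holes of radius comparable to $t^{1/\beta}$ everywhere. This rules out every normalization that is independent of the point, even along a subsequence of times.

\begin{theorem}\label{thm:sequences}
Let $t_j\to0$ and $\gamma_j>0$. For $\mu$-almost every $x$ the sequence $\log(\gamma_jq_{t_j}(x))$ is either unbounded or has upper and lower limits that differ by at least $\eps_0/2$.
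\end{theorem}
\begin{proof}
Each point where the conclusion fails lies in one of the closed sets
\[
F=\bigl\{x:|\log(\gamma_jq_{t_j}(x))-b|\leq\eps_0/4\text{ for all }j\geq J\bigr\},\qquad b\in\mathbb{Q},\ J\in\mathbb{N}.
\]
Fix such a set, and choose $c\in(0,1]$ with $C_1c^\theta<\eps_0/4$. Let $z\in X$, and let $j\geq J$ be so large that $\rho_j=t_j^{1/\beta}\leq r_0$. Theorem~\ref{thm:space} provides $y\in B(z,\rho_j)$ with $|\log(\gamma_jq_{t_j}(y))-b|\geq\eps_0/2$. By~\eqref{eqn:logholder} the ball $B(y,c\rho_j)$ misses $F$. This ball lies in $B(z,2\rho_j)$ and carries a fixed proportion of its measure. Thus $F$ has no density points, and $\mu(F)=0$.
\end{proof}

In~\eqref{eqn:asymp} the normalization may depend on the point, so a further argument is needed. We compare the diagonal at successive times in a geometric progression. Fix $\Lambda\geq4$ with $C_1(4/\Lambda)^\theta\leq\eps_0/8$, and for the rest of the section let
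\[
\rho_k=\Lambda^{-k}r_0,\qquad t_k=\rho_k^\beta,\qquad a_k(x)=\log\frac{q_{t_k}(x)}{q_{t_{k-1}}(x)}\quad(k\geq1).
\]
The numbers $a_k(x)$ are uniformly bounded, by Lemma~\ref{lem:basic} and doubling.

\begin{lemma}\label{lem:split}
For $k\geq1$, every ball $B(z,2\rho_k)$ contains two balls $B_0,B_1$ of radius $2\rho_{k+1}$ such that
\[
a_k(x_1)-a_k(x_0)\geq\eps_0/2\quad\text{for all }x_0\in B_0,\ x_1\in B_1.
\]
\end{lemma}
\begin{proof}
Take $y_0,y_1\in B(z,\rho_k)$ from Theorem~\ref{thm:space} and set $B_i=B(y_i,2\rho_{k+1})\subset B(z,2\rho_k)$. For $x_i\in B_i$, the estimate~\eqref{eqn:logholder} gives $|\log q_{t_k}(x_i)-\log q_{t_k}(y_i)|\leq\eps_0/8$. Since $d(x_0,x_1)\leq4\rho_k=(4/\Lambda)\rho_{k-1}$, it also gives $|\log q_{t_{k-1}}(x_1)-\log q_{t_{k-1}}(x_0)|\leq\eps_0/8$. Therefore $a_k(x_1)-a_k(x_0)\geq\eps_0-3\eps_0/8$.
\end{proof}

Give $\mathbb{R}^n$ the maximum norm. Let $\Omega_n(x)\subset\mathbb{R}^n$ be the compact set of limit points, as $k\to\infty$, of the blocks
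\[
A_{k,n}(x)=\bigl(a_k(x),a_{k+1}(x),\dotsc,a_{k+n-1}(x)\bigr).
\]
The next theorem says that the number of distinguishable recurring blocks grows exponentially with $n$. In other words, the sequence $(a_k(x))$ has topological entropy at least $\log2$.

\begin{theorem}\label{thm:entropy}
There is a $\sigma$-porous set $E$ such that for every $x\notin E$ and every $n\geq1$ the set $\Omega_n(x)$ contains $2^n$ points at mutual distance at least $\eps_0/8$.
\end{theorem}
\begin{proof}
For $n,K\geq1$ and $W\subset\mathbb{Q}^n$ with $1\leq|W|<2^n$, define
\[
E(n,K,W)=\bigl\{x:\dist(A_{k,n}(x),W)<\eps_0/4\text{ for all }k\geq K\bigr\}.
\]
Let $E$ be the union of these countably many sets. We first show that each of them is porous.

Given $z\in X$ and $\rho\leq2\rho_K$, choose $k\geq K$ with $2\rho_k\leq\rho<2\rho_{k-1}$. Apply Lemma~\ref{lem:split} to $B(z,2\rho_k)$, then to each of the two resulting balls, and so on for $n$ generations. This produces $2^n$ balls inside $B(z,\rho)$, each of radius $2\rho_{k+n}\geq\Lambda^{-n-1}\rho$. If $x$ and $x'$ lie in different balls of this family, then the generation at which their ancestors separate gives
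\[
\|A_{k,n}(x)-A_{k,n}(x')\|_\infty\geq\eps_0/2.
\]
No element of $W$ is at distance less than $\eps_0/4$ from both of these blocks. As $|W|<2^n$, one of the balls misses $E(n,K,W)$. So this set is porous, with constant $\Lambda^{-n-1}$.

Now suppose the conclusion fails for some $x$ and $n$. Then a maximal subset of $\Omega_n(x)$ with mutual distances at least $\eps_0/8$ has fewer than $2^n$ points, and every point of $\Omega_n(x)$ is within $\eps_0/8$ of it. Move each of its points by less than $\eps_0/16$ to obtain a set $W\subset\mathbb{Q}^n$. The blocks $A_{k,n}(x)$ are bounded, so for all $k$ beyond some $K$ they are within $\eps_0/16$ of $\Omega_n(x)$. Hence $x\in E(n,K,W)\subset E$.
\end{proof}

\begin{corollary}\label{cor:periodic}
If $x\notin E$, then~\eqref{eqn:asymp} does not hold for any regularly varying $H$ and any positive periodic $G$.
\end{corollary}
\begin{proof}
Suppose that it holds, that $G$ has period $T>0$, and that $H(\lambda t)/H(t)\to\lambda^\nu$ as $t\to0$ for each $\lambda>0$. By~\eqref{eqn:time} the function $\ell(\tau)=\log q_{e^\tau}(x)$ is Lipschitz. For all $\tau,\tau'$ we have
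\[
\log G(\tau)-\log G(\tau')=\lim_{j\to\infty}\bigl(\ell(\tau-jT)-\ell(\tau'-jT)\bigr)-\nu(\tau-\tau'),
\]
so $\log G$ is Lipschitz too. With $h=\beta\log\Lambda$ we obtain $a_k(x)=g(\log t_k)+o(1)$, where
\[
g(\tau)=\log G(\tau)-\log G(\tau+h)-\nu h
\]
is Lipschitz and $T$-periodic. Thus $\Omega_n(x)$ lies in the image of $[0,T]$ under the map
\[
\tau\mapsto\bigl(g(\tau),g(\tau-h),\dotsc,g(\tau-(n-1)h)\bigr).
\]
The Lipschitz constant of this map does not depend on $n$. The number of points of $\Omega_n(x)$ at mutual distance at least $\eps_0/8$ is therefore bounded independently of $n$, which contradicts Theorem~\ref{thm:entropy}.
\end{proof}

When $X$ is compact, $\op$ has an orthonormal basis of continuous eigenfunctions $\phi_j$ with eigenvalues $\lambda_j$. A pointwise Weyl law is an asymptotic formula for $N_x(\lambda)=\sum_{\lambda_j\leq\lambda}\phi_j(x)^2$.

\begin{corollary}\label{cor:Weyl}
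Let $E_1$ be the set of $x$ for which $t\mapsto p_t(x,x)$ is regularly varying at $0$. Then $E_1\subset E$. If $\mu$ is Ahlfors regular of dimension $D$, then the Hausdorff dimension of $E_1$ is strictly less than $D$. If $X$ is compact and $x\notin E_1$, then $N_x$ is not regularly varying at $\infty$.
\end{corollary}
\begin{proof}
For $x\in E_1$ the sequence $a_k(x)$ converges, so $x\in E(1,K,\{b\})$ for some $K$ and some rational $b$. These sets are all porous with the same constant $\Lambda^{-2}$. By~\cite{JJK}, a porous subset of an Ahlfors $D$-regular space has packing dimension at most $D-\eta$, where $\eta>0$ depends only on the porosity constant and the space. This gives the dimension bound.

If $X$ is compact, then $p_t(x,x)=\int e^{-\lambda t}\,dN_x(\lambda)$. By Karamata's theorem~\cite[Theorem~1.7.1]{BGT}, regular variation of $N_x$ at $\infty$ implies regular variation of this Laplace transform at $0$.
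\end{proof}

\section{Specific classes of fractals}\label{sec:examples}

It remains to check the assumptions of Section~\ref{sec:setting}. Once this is done, parts (a), (b) and (c) of Theorem~\ref{thm:main} follow from Theorem~\ref{thm:space}, Theorem~\ref{thm:sequences} and Corollary~\ref{cor:periodic} respectively. In a geodesic space the chains are immediate.

\begin{theorem}\label{thm:geodesic}
If $X$ is geodesic, has more than one point, and satisfies~\eqref{eqn:full} with $\beta>2$, then all results of Sections~\ref{sec:local} and~\ref{sec:failure} hold on $X$, with $\kappa=1$.
\end{theorem}
\begin{proof}
The bounds~\eqref{eqn:upper} and~\eqref{eqn:lower} are contained in~\eqref{eqn:full}. If $r\leq\min\{1,\frac12\diam X\}$, then each $z$ is an endpoint of a geodesic of length $r/2$. Dividing it into $\lceil1/\delta\rceil$ equal pieces gives (A) with $\kappa=1$. Condition~\eqref{eqn:kappa} is then the hypothesis $\beta>2$.
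\end{proof}

\begin{remark}
The geodesic assumption is only a normalization. The estimates~\eqref{eqn:full} imply the chain condition~\cite[Theorem~2.11]{Mur1}, and hence that $d$ is bi-Lipschitz equivalent to a geodesic metric~\cite[Appendix]{KM}. So if a diffusion satisfies~\eqref{eqn:full} with some $\beta\geq2$, and $p_t(x,x)$ is regularly varying for all $x$ in a set of positive measure, then $\beta=2$.
\end{remark}

Theorem~\ref{thm:geodesic} applies to the Sierpinski gasket~\cite{BP}. It applies to all generalized Sierpinski carpets, for which~\eqref{eqn:full} is proved in~\cite{BB} and $\beta>2$ in~\cite{Kaj3}. It also applies where there is no scaling symmetry to use. The estimates~\eqref{eqn:full} persist when the Dirichlet form is replaced by a comparable one~\cite{BBK}. On the unbounded gasket or carpet, therefore, no choice of uniformly elliptic measurable coefficients removes the oscillation. Further examples, with any prescribed exponents $2<\beta\leq D+1$, are constructed in~\cite{Mur2}.

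For general p.c.f.\ sets we do not assume a suitable geodesic metric, and use the finite boundaries of cells instead. The terminology is that of~\cite{Kig1}. Let $X$ be a connected p.c.f.\ self-similar set with contractions $F_i$ and boundary $V_0$. Suppose it has a regular harmonic structure with weights $\varrho_i\in(0,1)$, resistance form $\DF$ and resistance metric $R$. Define $D$ by $\sum_i\varrho_i^D=1$, and let $\mu$ be the self-similar measure with weights $\varrho_i^D$.

The measure $\mu$ is Ahlfors $D$-regular for $R$. If $\varrho_w$ is the product of the weights along a word $w$, then the cell $F_w(X)$ has measure $\varrho_w^D$ and diameter at most a multiple of $\varrho_w$~\cite[Chapters~3 and~4]{Kig1}. The Neumann heat kernel satisfies~\eqref{eqn:upper} and~\eqref{eqn:lower} with $d=R$ and $\beta=D+1$, see~\cite{HK,Kum} and~\cite[Chapter~15]{Kig2}. (Only small times are at issue, since for $t\geq1$ the kernel lies between two positive constants.) The spectral dimension is $d_s=2D/(D+1)$.

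\begin{theorem}\label{thm:pcf}
If $X$ is a p.c.f.\ self-similar set as above and $d_s>1$, then all results of Sections~\ref{sec:local} and~\ref{sec:failure} hold on $X$, with $\kappa=1$.
\end{theorem}
\begin{proof}
The condition $d_s>1$ means $D>1$, which is~\eqref{eqn:kappa} for $\kappa=1$. We verify (B). Given $z$ and small $r$, choose a word $w$ with $\varrho_w\asymp r$ such that the cell $U=F_w(X)$ contains $z$ and has diameter less than $r$. Then $U\subset B(z,r)$ and $\mu(U)\asymp r^D$.

Let $x\in U\setminus F_w(V_0)$ and $y\notin U$. For each $v\in F_w(V_0)$ take $f_v$ with
\[
0\leq f_v\leq1,\qquad f_v(x)=1,\qquad f_v(v)=0,\qquad\DF(f_v)=R(x,v)^{-1}.
\]
The function $\min_vf_v$ has energy at most $\sum_v\DF(f_v)$. It vanishes on $F_w(V_0)$, which contains every point where $U$ meets another cell of the same level. By self-similarity of the form, $f=\one_U\min_vf_v$ belongs to the domain of $\DF$ and satisfies the same energy bound. Since $f(x)=1$ and $f(y)=0$,
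\[
R(x,y)\geq\frac1{\DF(f)}\geq\frac{1}{|V_0|}\min_{v\in F_w(V_0)}R(x,v).
\]
It follows that the points of $U$ within distance $\delta r$ of $X\setminus U$ are covered by $|V_0|$ closed balls of radius $|V_0|\delta r$. Their total measure is at most a multiple of $\delta^Dr^D\asymp\delta^{\beta-1}V(z,r)$.
\end{proof}

\begin{remark}
The hypothesis $d_s>1$ cannot be dropped. The unit interval is a p.c.f.\ self-similar set with $d_s=1$, and on it the limit~\eqref{eqn:limit} exists at every point. Nor does the theorem have an analogue for the heat trace. If the numbers $\log\varrho_i$ generate a dense subgroup of $\mathbb{R}$, then $t^{d_s/2}\int_Xp_t(x,x)\,d\mu(x)$ converges, by the Weyl law of Kigami and Lapidus~\cite{KL}. Yet when $d_s>1$, Theorem~\ref{thm:sequences} shows that the integrand $t^{d_s/2}p_t(x,x)$ does not converge in measure along any sequence of times tending to zero.
\end{remark}

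\end{document}
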